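\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximal Ranges and Partitions in Arbitrary Dimension]{Maximal Ranges and Partitions for Vector Measures of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite atomless vector measure has a convex compact range on every measurable set. For two-dimensional measures, Dai and Feinberg proved that some set of a prescribed measure has the largest range, that this range is the intersection of the full range with a translate, and that partial sums decide the existence of a partition with prescribed measures. Each statement can fail in dimension three. We determine, in every dimension, exactly which measures satisfy each of them. The answer depends only on the signs in the minimal linear dependences among the directions of the density. Maximal subsets always exist if and only if no such dependence has two positive and two negative coefficients. The intersection formula and the partition criterion are equivalent, and they hold if and only if no such dependence has three coefficients of one sign. We list the nonnegative measures with the latter property and apply the result to a problem of Malamud on majorization.
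\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout this paper, $\mu=(\mu_1,\ldots,\mu_m)$ is a nonzero finite atomless vector measure on a measurable space $(X,\F)$. Its components may be signed, and atomless means that their total variations have no atoms. We call $\mu$ nonnegative if all its components are nonnegative. All subsets of $X$ and all partitions considered below are measurable. The range of $\mu$ on a set $Y$ is $R_\mu(Y)=\{\mu(Z):Z\subseteq Y\}$. By Lyapunov's theorem \cite{Lyapunov}, it is convex and compact. We abbreviate $R_\mu(X)$ to $R$.

Dai and Feinberg \cite[Theorems 2.3 and 2.5]{DF1} proved that every nonnegative two-dimensional measure has the following three properties.
\begin{itemize}
\item[(M)] For each $p\in R$, there is a set of measure $p$ whose range contains the ranges of all sets of measure $p$.
\item[(Q)] For each $p\in R$, the union of the ranges of all sets of measure $p$ equals $R\cap(R-\{\mu(X)-p\})$.
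\item[(P)] For each countable family of vectors $\{p^a:a\in A\}$, the set $X$ has a partition $\{Z^a:a\in A\}$ with $\mu(Z^a)=p^a$ if and only if (i)~$\sum_{a\in A}p^a=\mu(X)$ and (ii)~$\sum_{a\in B}p^a\in R$ for all finite $B\subseteq A$.
\end{itemize}
They also gave a three-dimensional measure without (M). In \cite{DF2}, they showed that the union in (Q) is always convex, compact, and contained in the intersection, and they gave a three-dimensional measure with neither (Q) nor (P).

In this paper we find necessary and sufficient conditions for each of the three properties, for all $m$. The conditions involve only the directions of the density of $\mu$, and they show that the two-dimensional theorem combines two independent facts. For a nonnegative three-dimensional measure, the directions form a subset of a plane. Then (M) holds if and only if no four of its points are the vertices of a convex quadrilateral, while (Q) and (P) hold if and only if none of its points is interior to a triangle formed by three others. For instance, $(1,x,x^2)\,dx$ on $[0,1]$ has (Q) and (P) but not (M). In every dimension $m\ge3$, there are indecomposable measures with (M) but not (Q), and others with (Q) but not (M). A nonnegative measure has both properties exactly when it is a direct sum of measures of dimension at most two. We also characterize the maximal subsets for an individual vector $p$.

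Property (P) is related to the comparison of statistical experiments. If the $\mu_i$ are probability measures, it says that an experiment with countably many outcomes is a garbling of $\mu$ as soon as its range lies in $R$. For $m=2$, this is essentially Blackwell's theorem on dichotomies \cite{Blackwell}. For larger $m$, inclusion of ranges is a weaker order than garbling; see \cite{BR,Chen,Koshevoy}. For finite sequences of equally weighted points, Malamud \cite{Malamud} asked for a geometric condition under which the two corresponding notions of majorization agree. Earlier, Bhandari \cite{Bhandari} had given sufficient conditions, which cover the vertices of a convex polygon. Fischer and Sendov \cite{FS} answered Malamud's question for distinct points that are extreme in their convex hull. These are the closest results to our criterion for (P) that we know. Corollary~\ref{cor:malamud} gives the answer for sequences of equal length, with no assumption on the points.

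Both of our conditions have counterparts for polytopes. Imposed on facet normals, the condition for (M) characterizes the strongly monotypic polytopes of McMullen, Schneider, and Shephard \cite{MSS}; see Bui \cite{Bui}. For finitely many points in convex position, our list of configurations with (Q) reduces to Herrmann and Joswig's list of totally splittable polytopes \cite{HJ}, and Lemma~\ref{lem:hinge} is a decomposition into splits of the kind they study. The part of the classification that ignores signs concerns matroids with small circuits, for which see \cite{Maia}. Our proofs do not depend on these results.

The results are stated in Section~\ref{s2}. Section~\ref{s3} treats maximal and minimal subsets, Section~\ref{s4} contains examples, and Section~\ref{s5} describes the admissible sets of directions geometrically. The criterion for (Q) and (P) and its application to majorization are proved in Section~\ref{s6}.

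\section{Main results}\label{s2}

The first definition follows \cite{DF1}.

\begin{definition}\label{def:sets}
For $p\in R$, let
\[
R^p_\mu(X)=\bigcup_{Y:\,\mu(Y)=p}R_\mu(Y),\qquad Q^p_\mu(X)=R\cap\bigl(R-\{\mu(X)-p\}\bigr).
\]
A set $Z$ with $\mu(Z)=p$ is a \emph{maximal subset} with the measure $p$ if $R_\mu(Z)=R^p_\mu(X)$. It is a \emph{minimal subset} with the measure $p$ if $R_\mu(Z)\subseteq R_\mu(Y)$ whenever $\mu(Y)=p$.
\end{definition}

Let $\lambda$ be the total variation of $\mu$ with respect to the Euclidean norm. Fix a version of $f=d\mu/d\lambda$ with $|f|=1$ everywhere.

\begin{definition}\label{def:circuit}
(a) The set $D(Y)$ of \emph{directions} of $\mu$ on $Y$ consists of the unit vectors $s$ such that $\lambda(Y\cap\{|f-s|<\varepsilon\})>0$ for all $\varepsilon>0$. We write $D=D(X)$.

(b) A \emph{circuit} is a pair $(I,J)$ of disjoint finite sets of unit vectors such that $I\cup J$ is a minimal linearly dependent set and
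\begin{equation}\label{eq:circuit}
\sum_{s\in I}\alpha_s s=\sum_{s\in J}\alpha_s s\qquad\text{with all }\alpha_s>0.
\end{equation}
Its \emph{type} is $(|I|,|J|)$. It is a circuit in $S$ if $I\cup J\subseteq S$.
\end{definition}

Note that $f\in D(Y)$ almost everywhere on $Y$. Every minimal linearly dependent set of unit vectors gives a circuit, unique up to interchanging $I$ and $J$. If $\mu$ is nonnegative, a circuit in $D$ has at least three elements, and neither $I$ nor $J$ is empty.

\begin{theorem}\label{thm:M}
The following statements are equivalent:
\begin{itemize}
\item[(a)] for each $p\in R$, there is a maximal subset with the measure $p$;
\item[(b)] for each $q\in R$, there is a minimal subset with the measure $q$;
\item[(c)] every circuit $(I,J)$ in $D$ satisfies $\min(|I|,|J|)\le1$.
\end{itemize}
\end{theorem}

The next theorem concerns a single vector $p\in R$ and applies to every $\mu$. Let $F_p$ be the smallest face of $R$ containing $p$, let $V_p=\spn(F_p-\{p\})$, and let $X_p=\{f\in V_p\}$. If $p$ is in the relative interior of $R$, then $X_p=X$ up to a null set. A function $g:\R^m\to\R$ is called sublinear if it is convex and positively homogeneous.

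\begin{theorem}\label{thm:fixed}
For a set $Z$ with $\mu(Z)=p$, the following statements are equivalent:
\begin{itemize}
\item[(a)] $Z$ is a maximal subset with the measure $p$;
\item[(b)] no circuit $(I,J)$ satisfies $|I|\ge2$, $I\subseteq D(X_p\setminus Z)$, and $J\subseteq D(X_p\cap Z)$;
\item[(c)] $\int_Zg(f)\,d\lambda\ge\int_Yg(f)\,d\lambda$ for every sublinear $g$ and every $Y$ with $\mu(Y)=p$;
\item[(d)] for every $Y$ with $\mu(Y)=p$ and every countable partition $\{Y^a\}$ of $Y$, there is a partition $\{Z^a\}$ of $Z$ with $\mu(Z^a)=\mu(Y^a)$ for all $a$.
\end{itemize}
If a maximal subset with the measure $p$ exists, then these subsets are exactly the sets that maximize $\lambda(Z)$ subject to $\mu(Z)=p$.
\end{theorem}

Properties (Q) and (P) are governed by the larger part of a circuit.

\begin{theorem}\label{thm:Q}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $R^p_\mu(X)=Q^p_\mu(X)$ for each $p\in R$;
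\item[(b)] $\mu$ has property {\rm(P)};
\item[(c)] every circuit $(I,J)$ in $D$ satisfies $\max(|I|,|J|)\le2$.
\end{itemize}
\end{theorem}

For a nonnegative two-dimensional measure, all circuits have type $(1,2)$ or $(2,1)$. So Theorems~\ref{thm:M} and~\ref{thm:Q} contain Theorems~2.3 and~2.5 of \cite{DF1}.

Call a set of unit vectors \emph{reducible} if it is the union of two nonempty sets whose spans meet only at the origin. Repeated splitting divides $D$ into at most $m$ irreducible sets with linearly independent spans, which we call its \emph{components}. Every circuit in $D$ lies in one component.

\begin{theorem}\label{thm:list}
Let $\mu$ be nonnegative. Condition {\rm(c)} of Theorem~\ref{thm:Q} holds if and only if each component $S$ of $D$ has one of the following forms:
\begin{itemize}
\item[(a)] $\dim\spn S\le2$;
\item[(b)] $\dim\spn S=3$, and $S$ lies on the relative boundary of the convex cone that it generates;
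\item[(c)] for some linearly independent vectors $o,e_1,\ldots,e_k$, the set $S$ lies in the union of the half-planes $\{\alpha o+\beta e_i:\alpha\in\R,\ \beta\ge0\}$, $i=1,\ldots,k$;
\item[(d)] for some linearly independent vectors $o,e_1,\ldots,e_k$, every element of $S$ is a positive multiple of one of the vectors $o$, $e_i$, $o-e_i$, $i=1,\ldots,k$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:both}
Let $\mu$ be nonnegative. For each $p\in R$ there is a set $Z^*$ with $\mu(Z^*)=p$ and $R_\mu(Z^*)=Q^p_\mu(X)$ if and only if each component of $D$ spans a space of dimension at most two.
\end{corollary}

For sequences $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_n)$ in $\R^d$, write $x\prec y$ if, for each $k$, every sum of $k$ terms of $x$ lies in the convex hull of the sums of $k$ terms of $y$. Write $x\prec_{\rm ds}y$ if $x_a=\sum_j\Phi_{aj}y_j$, $a=1,\ldots,n$, for a doubly stochastic matrix $\Phi$. These are the two relations in Malamud's problem.

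\begin{corollary}\label{cor:malamud}
Let $y$ be any finite sequence in $\R^d$. The relations $x\prec y$ and $x\prec_{\rm ds}y$ are equivalent for all $x$ if and only if no minimal affine dependence among the terms of $y$ has three coefficients of the same sign.
\end{corollary}

\section{Maximal and minimal subsets}\label{s3}

This section contains the proofs of Theorems~\ref{thm:M} and~\ref{thm:fixed}. We use the purification theorem in the following form. Let $\nu$ be a finite atomless vector measure, let $A$ be countable, and let $\varphi_a$, $a\in A$, be nonnegative measurable functions with sum $1$ on $Y$. Then $Y$ has a partition with $\nu(Z^a)=\int_Y\varphi_a\,d\nu$ for all $a$. For finite $A$, this is due to Dvoretzky, Wald, and Wolfowitz \cite{DWW}, who also proved that the set of all tuples $(\nu(Z^a))_{a\in A}$ is convex and compact. For countable $A$, see \cite[Theorem 4.5]{Edwards}. Signed components are handled by passing to their positive and negative parts.

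The support function of a range is
\begin{equation}\label{eq:support}
\max\{u\cdot r:r\in R_\mu(Y)\}=\int_Y(u\cdot f)^+\,d\lambda,\qquad u\in\R^m.
\end{equation}
Thus a set of measure $p$ is maximal (minimal) if and only if, for every $u$, it maximizes (minimizes) this integral among the sets of measure $p$. In particular, $Z$ is maximal if and only if $X\setminus Z$ is minimal, as in \cite[Theorem 2.4]{DF1}.

The first lemma is a version of Blackwell's comparison theorem \cite{Blackwell}.

\begin{lemma}\label{lem:test}
Let $A$ be countable, and let $\sum_{a\in A}p^a$ converge absolutely to $\mu(Y)$. The set $Y$ has a partition with $\mu(Z^a)=p^a$, $a\in A$, if and only if
\begin{equation}\label{eq:test}
\sum_{a\in A}g(p^a)\le\int_Yg(f)\,d\lambda\qquad\text{for all sublinear }g.
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from Jensen's inequality $g(\mu(Z))\le\int_Zg(f)\,d\lambda$. Assume \eqref{eq:test}. If $A$ is finite, the convex compact set of tuples $(\mu(Z^a))_a$ has the support function $(u_a)_a\mapsto\int_Y\max_a(u_a\cdot f)\,d\lambda$. By \eqref{eq:test} with $g(x)=\max_au_a\cdot x$, this is at least $\sum_au_a\cdot p^a$. So $(p^a)_a$ belongs to that set.

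Let $A=\{1,2,\ldots\}$. By sublinearity, the finite family $p^1,\ldots,p^n,\sum_{a>n}p^a$ satisfies \eqref{eq:test}. Hence there are disjoint sets $Z^1_n,\ldots,Z^n_n\subseteq Y$ with $\mu(Z^a_n)=p^a$. Along a diagonal subsequence, the indicator of $Z^a_n$ converges weakly in $L^2(\lambda)$ to a function $\varphi_a\ge0$, for every $a$. We have $\sum_a\varphi_a\le1$ and $\int_Y\varphi_a\,d\mu=p^a$. Therefore $\int_Y(1-\sum_a\varphi_a)\,d\mu=0$. Add $1-\sum_a\varphi_a$ to $\varphi_1$ and apply the purification theorem.
\end{proof}

Since $R=\{\mu(X)\}-R$, we have $X_p=X_{\mu(X)-p}$ for all $p\in R$.

\begin{lemma}\label{lem:face}
Let $\mu(M)=q$. Every set of measure $q$ coincides with $M$ almost everywhere outside $X_q$. In addition, $\mu(M\cap X_q)$ is an interior point of $R_\mu(X_q)$ relative to $V_q$.
\end{lemma}

\begin{proof}
Let $\mu(M')\in F_q$. For $E\subseteq M\setminus M'$, the points $q-\mu(E)$ and $\mu(M')+\mu(E)$ belong to $R$, and their midpoint belongs to the face $F_q$. Hence $q-\mu(E)\in F_q$ and $\mu(E)\in V_q$. In the same way, $\mu(E)\in V_q$ for $E\subseteq M'\setminus M$. So $f\in V_q$ almost everywhere on the symmetric difference of $M$ and $M'$. This proves the first claim and shows that
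\[
F_q-\{\mu(M\setminus X_q)\}\subseteq R_\mu(X_q)\subseteq V_q .
\]
The second claim follows because $q$ is in the relative interior of $F_q$.
\end{proof}

The following is a form of the generalized Neyman--Pearson lemma \cite{DW}.

\begin{lemma}\label{lem:NP}
Let $\gamma$ be a continuous function on the unit sphere, and let $M$ minimize $\int_M\gamma(f)\,d\lambda$ among the sets of measure $q$. Then there is $v\in\R^m$ such that
\[
\gamma(s)\le v\cdot s\ \text{ on }D(M\cap X_q),\qquad \gamma(s)\ge v\cdot s\ \text{ on }D(X_q\setminus M).
\]
\end{lemma}

\begin{proof}
For $r\in R_\mu(X_q)$, let $\psi(r)$ be the minimum of $\int_E\gamma(f)\,d\lambda$ over $E\subseteq X_q$ with $\mu(E)=r$. By Lyapunov's theorem in dimension $m+1$, the minimum is attained and $\psi$ is convex. The set $M\cap X_q$ attains it at $r=\mu(M\cap X_q)$. By Lemma~\ref{lem:face}, $\psi$ has a subgradient $v$ at this point. Thus $M\cap X_q$ minimizes $\int_E(\gamma(f)-v\cdot f)\,d\lambda$ over all $E\subseteq X_q$. The integrand is therefore almost everywhere nonpositive on $M\cap X_q$ and nonnegative on $X_q\setminus M$. By continuity, the inequalities extend to the sets of directions.
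\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $M=X\setminus Z$, $q=\mu(X)-p$, $D_1=D(X_p\setminus Z)$, and $D_2=D(X_p\cap Z)$.

(a)$\Rightarrow$(b). Suppose that $(I,J)$ is a circuit with $|I|\ge2$, $I\subseteq D_1$, and $J\subseteq D_2$. Fix $s_0\in I$. Since $J\cup\{s_0\}$ is linearly independent, there is $u$ with $u\cdot s_0=1$ and $u\cdot s=0$ on $J$. The set $M$ is minimal, so Lemma~\ref{lem:NP} applies with $\gamma(s)=(u\cdot s)^+$. Together with \eqref{eq:circuit}, it gives the contradiction
\[
0<\sum_{s\in I}\alpha_s\gamma(s)\le v\cdot\sum_{s\in I}\alpha_ss=v\cdot\sum_{s\in J}\alpha_ss\le\sum_{s\in J}\alpha_s\gamma(s)=0 .
\]

(b)$\Rightarrow$(c). Suppose that (c) fails for $g$ and $Y$. Let $E_1=Y\setminus Z$ and $E_2=Z\setminus Y$. Then $\mu(E_1)=\mu(E_2)$ and $\int_{E_1}g(f)\,d\lambda>\int_{E_2}g(f)\,d\lambda$. By Lemma~\ref{lem:face}, $f\in D_i$ almost everywhere on $E_i$. The mean of a distribution concentrated on a convex subset of a Euclidean space lies in that subset. Hence $\int_{E_i}(f,g(f))\,d\lambda$ is a finite nonnegative combination of vectors $(s,g(s))$ with $s\in D_i$. Subtracting the two combinations, we obtain finitely many numbers $t_s$ such that
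\[
\sum_st_ss=0,\qquad\sum_st_sg(s)>0,\qquad\{t_s>0\}\subseteq D_1,\qquad\{t_s<0\}\subseteq D_2 .
\]
Every linear dependence is a sum of dependences with minimal supports whose nonzero coefficients have the same signs as the original ones \cite{Rockafellar}. So there is a circuit with $I\subseteq D_1$, $J\subseteq D_2$, and $\sum_I\alpha_sg(s)>\sum_J\alpha_sg(s)$. By (b), $|I|\le1$. But then
\[
\sum_{s\in I}\alpha_sg(s)=g\Bigl(\sum_{s\in I}\alpha_ss\Bigr)=g\Bigl(\sum_{s\in J}\alpha_ss\Bigr)\le\sum_{s\in J}\alpha_sg(s),
\]
a contradiction.

The implication (c)$\Rightarrow$(d) follows by applying Lemma~\ref{lem:test} first to $Y$ and then to $Z$. Partitions into two sets give (d)$\Rightarrow$(a).

Finally, let $Z^*$ be maximal. By (c) with $g(x)=|x|$, it maximizes $\lambda$. Suppose that $\mu(Z)=p$ and $\lambda(Z)=\lambda(Z^*)$. The average of \eqref{eq:support} over the unit sphere is a fixed multiple of $\lambda(Y)$. So the support functions of $R_\mu(Z)\subseteq R_\mu(Z^*)$ have the same average. Being continuous, they coincide, and $Z$ is maximal.
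\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Statements (a) and (b) are equivalent by taking complements.

(c)$\Rightarrow$(a). By Lyapunov's theorem for $(\mu,\lambda)$, some set $Z$ maximizes $\lambda$ among the sets of measure $p$. Lemma~\ref{lem:NP}, with $M=X\setminus Z$ and $\gamma=1$, gives $v$ such that $v\cdot s\ge1$ on $D(X_p\setminus Z)$ and $v\cdot s\le1$ on $D(X_p\cap Z)$. Suppose that a circuit $(I,J)$ violates Theorem~\ref{thm:fixed}(b). Then $|I|\ge2$, so $|J|\le1$ by (c). If $x$ is the common value of the two sides of \eqref{eq:circuit}, then
\[
\sum_{s\in I}\alpha_s\le v\cdot x\le\sum_{s\in J}\alpha_s=|x|<\sum_{s\in I}\alpha_s .
\]
The last inequality is strict because $I$ contains two distinct unit vectors. This contradiction shows that $Z$ is maximal.

(b)$\Rightarrow$(c). Replacing $\R^m$ by $\spn D$, we may assume that $D$ spans $\R^m$. Suppose that $(I,J)$ is a circuit in $D$ with $|I|,|J|\ge2$. Extend $I\cup J$ to a set $N\subseteq D$ of $m+1$ vectors that spans $\R^m$. The linear dependences on $N$ are the multiples of one unit vector $t=(t_s)_{s\in N}$, which is positive on $I$, negative on $J$, and zero elsewhere. A subset of $N$ is linearly dependent only if it contains $I\cup J$.

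The sets $E^n_s=\{|f-s|<1/n\}$, $s\in N$, have positive $\lambda$-measure and are disjoint for large $n$. The vectors $b^n_s=\mu(E^n_s)/\lambda(E^n_s)$ converge to $s$. Choose unit vectors $t^n$ with $\sum_st^n_sb^n_s=0$. After changing signs and passing to a subsequence, $t^n\to t$, and the set $I'=\{s\in N:t^n_s>0\}$ does not depend on $n$. Let $J'=N\setminus I'$. Then $I\subseteq I'$ and $J\subseteq J'$.

Since $|J|\ge2$, the set $I'\cup\{s\}$ is independent for each $s\in J'$. Choose $v$ with $v\cdot s=1$ on $I'$. For large $L$, the sublinear function
\[
g(x)=L\dist(x,\spn I')-v\cdot x
\]
is negative on $I'$ and positive on $J'$. Let $Y=\{g(f)<0\}$, and let $M$ be a minimal subset with the measure $q=\mu(Y)$. Theorem~\ref{thm:fixed}(c), applied to $X\setminus M$, gives $\int_Mg(f)\,d\lambda\le\int_Yg(f)\,d\lambda$. Hence, up to null sets, $M$ contains $\{g(f)<0\}$ and is disjoint from $\{g(f)>0\}$. For large $n$, it therefore contains $E^n_s$ for $s\in I'$ and is disjoint from $E^n_s$ for $s\in J'$.

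Fix $s_0\in I$. Since $|I|\ge2$, the set $J'\cup\{s_0\}$ is independent. Choose $u$ with $u\cdot s_0=1$ and $u\cdot s=0$ on $J'$. Then
\[
\Delta_n:=\sum_{s\in N}\frac{t^n_s}{\lambda(E^n_s)}\int_{E^n_s}(u\cdot f)^+\,d\lambda\ \longrightarrow\ \sum_{s\in I}t_s(u\cdot s)^+>0 .
\]
Fix a large $n$. For small $\varepsilon>0$, the function
\[
\varphi=\mathbf 1_M-\varepsilon\sum_{s\in N}\frac{t^n_s}{\lambda(E^n_s)}\mathbf 1_{E^n_s}
\]
takes values in $[0,1]$ almost everywhere, and $\int\varphi\,d\mu=q$. Purification for the measure $(f,(u\cdot f)^+)\,d\lambda$ gives a set $M'$ with $\mu(M')=q$ and
\[
\int_{M'}(u\cdot f)^+\,d\lambda=\int_M(u\cdot f)^+\,d\lambda-\varepsilon\Delta_n .
\]
By \eqref{eq:support}, this contradicts the minimality of $M$.
\end{proof}

These proofs also locate the maximal subsets. If $p$ is in the relative interior of $R$ and a maximal subset exists, then its complement lies between $\{v\cdot f>1\}$ and $\{v\cdot f\ge1\}$ for some $v$, up to null sets. So it is obtained by removing a spherical cap of directions.

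\section{Examples in dimension three and higher}\label{s4}

Let $\mu$ be nonnegative and $m=3$, and rescale the directions so that they lie in one affine plane. A circuit of type $(2,2)$ is then the vertex set of a convex quadrilateral, and a circuit of type $(3,1)$ is a triangle with an interior point. This gives the criteria stated in the introduction. In this section, $e_1,\ldots,e_m$ is the standard basis.

\begin{example}
Let $X=[0,1]$ and $\mu(dx)=(1,x,x^2)\,dx$. Any four points of a parabola are the vertices of a convex quadrilateral. So (Q) and (P) hold, and (M) fails.
\end{example}

\begin{example}
The counterexample to (M) in \cite[Example 4.2]{DF1} has the density $(1,2x,\rho(x))$ on $[0,1]$, where $\rho(x)=4x$ for $x<1/2$ and $\rho(x)=4x-2$ otherwise. Its directions fill two opposite sides of a parallelogram. Thus this measure has properties (Q) and (P).
\end{example}

\begin{example}
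Let $m\ge3$, let $X$ consist of $m-1$ copies of $[0,1]$, and let the density on the $i$th copy be $e_i+xe_m$. The directions have form (c) of Theorem~\ref{thm:list} with $o=e_m$, so (Q) and (P) hold. The relations $e_i+(e_j+e_m)=e_j+(e_i+e_m)$, $i\ne j$, give circuits of type $(2,2)$, so (M) fails. These circuits link the $m-1$ segments of directions, and $D$ is irreducible.
\end{example}

\begin{example}
Let $m\ge3$, and let $X$ consist of $m$ copies of $[0,1]$. Let the density be $e_i$ on the $i$th copy for $i<m$, and $d_x=e_m+x(e_1+\cdots+e_{m-1})$ on the last copy. A circuit must contain at least two of the directions $d_x$. So it either consists of three of them or comes from a relation
\[
d_x=d_{x'}+(x-x')(e_1+\cdots+e_{m-1}),\qquad x>x'.
\]
The types are $(1,2)$ and $(1,m)$, up to order. Hence $D$ is irreducible, (M) holds, and (Q) and (P) fail.
\end{example}

\begin{example}
A circuit in $\R^2$ has at most three elements. Therefore every signed two-dimensional measure has property (M). However, the directions of $(\cos x,\sin x)\,dx$ on $[0,2\pi]$ contain circuits of type $(3,0)$, so this measure has neither (Q) nor (P).
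\end{example}

\section{Geometric description of the sets of directions}\label{s5}

Here we prove Theorem~\ref{thm:list} and Corollary~\ref{cor:both}. In this section, $S$ is an irreducible set of unit vectors with nonnegative coordinates, and $V=\spn S$. We identify a circuit with the set of its elements.

\begin{lemma}\label{lem:ear}
Let $W$ be a nonzero proper subspace of $V$ spanned by elements of $S$. There are a set $K\subseteq S\setminus W$ with $|K|\ge2$ and a nonzero vector $z\in W\cap\spn K$ with the following property. For every basis of $W$ contained in $S$, the set $K$ and the basis vectors at which $z$ has nonzero coordinates together form a circuit.
\end{lemma}

\begin{proof}
By irreducibility, $W\cap\spn(S\setminus W)\ne\{0\}$. Choose $K\subseteq S\setminus W$ of the least cardinality such that $W\cap\spn K\neq\{0\}$. Then $K$ is independent, $|K|\ge2$, and each proper subset of $K$ is independent modulo $W$. So $W\cap\spn K$ is a line, spanned by a combination $z$ of $K$ with no zero coefficients. Up to a factor, the only dependence on the union of $K$ and a basis of $W$ equates the two expansions of $z$. Its support is therefore a circuit.
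\end{proof}

\begin{lemma}\label{lem:four}
If $\dim V\ge3$, then $S$ contains a circuit with at least four elements.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ear}, applied to a line, gives a circuit. If it has three elements, apply the lemma to its span. Two of the three elements are not parallel to $z$. In the basis that they form, $z$ has two nonzero coordinates, and the resulting circuit has at least four elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
We first check that the listed forms satisfy the condition. Circuits with three elements always satisfy it, which settles (a). In case (b), circuits have at most four elements, and one of type $(3,1)$ would put an element of $S$ in the relative interior of the cone.

In cases (c) and (d), let $P_i=\spn\{o,e_i\}$. The coefficient of $e_i$ cancels in a dependence. So a circuit that meets $P_i\setminus\R o$ meets it in at least two elements. If this happens for only one $i$, the circuit lies in a plane and has three elements. If it happens for $i\ne j$, two elements from each plane are already dependent, so they form the whole circuit. In case (c), each of the two pairs has coefficients of opposite signs. In case (d), the dependence is $e_i+(o-e_i)=e_j+(o-e_j)$. In both cases the type is $(2,2)$.

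Conversely, suppose that both parts of every circuit in $S$ have at most two elements, and that $S$ has neither form (a) nor form (b). We claim that there are linearly independent vectors $o,a_1,\ldots,a_k$, $k\ge2$, such that
\begin{equation}\label{eq:book}
S\subseteq P_1\cup\cdots\cup P_k,\qquad |S\cap(P_i\setminus\R o)|\ge2,\qquad\text{where }P_i=\spn\{o,a_i\}.
\end{equation}

First, let $\dim V=3$. Rescale the elements of $S$ to have coordinate sum one, and let $T$ be the resulting planar set. Some $o\in T$ is interior to the convex hull of $T$. By Steinitz's theorem, it is interior to the convex hull of at most four points of $T$. It is not interior to any triangle with vertices in $T$. So these points form a convex quadrilateral, and $o$ lies on both of its diagonals $[a_1,b_1]$ and $[a_2,b_2]$. Suppose that $x\in T$ lies on neither of the two diagonal lines. After relabeling, $x-o$ is a positive combination of $a_1-o$ and $a_2-o$. Then $o$ is interior to the triangle $x,b_1,b_2$, which is impossible. This proves \eqref{eq:book} with $k=2$.

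Second, let $\dim V\ge4$. All circuits have at most four elements, and by Lemma~\ref{lem:four} one of them has exactly four. Apply Lemma~\ref{lem:ear} to its span, and denote the resulting vector by $o$. This vector has at most two nonzero coordinates in each of the four bases contained in the circuit. It is not parallel to an element of the circuit, since it would then have three nonzero coordinates with respect to the other elements. So $|K|=2$, and the circuit can be labeled $a_1,b_1,a_2,b_2$ with $o\in\spn\{a_1,b_1\}$. The vector $o$ lies in neither $\spn\{a_1,a_2\}$ nor $\spn\{a_1,b_2\}$, because these planes meet $\spn\{a_1,b_1\}$ in $\R a_1$. Its expansion in the basis $a_1,a_2,b_2$ therefore shows that $o\in\spn\{a_2,b_2\}$.

Write $K=\{a_3,b_3\}$. We have found, for $k=3$, pairs $a_i,b_i\in S$, $i=1,\ldots,k$, such that $o,a_1,\ldots,a_k$ are independent and
\[
b_i=\gamma_ia_i+\delta_io,\qquad\gamma_i\delta_i\ne0 .
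\]
For this $o$, take such a family with the largest $k$, and let $W=\spn\{o,a_1,\ldots,a_k\}$. Consider the bases of $W$ that consist of $a_j,b_j$ for one index $j$ and of a vector $c_i\in\{a_i,b_i\}$ for each $i\ne j$. For $z=\alpha o+\sum_i\zeta_ia_i$, let $N(z)=\{i:\zeta_i\ne0\}$. The coordinate of $z$ at $c_i$ is nonzero exactly when $i\in N(z)$. The part of $z$ in $\spn\{a_j,b_j\}$ is
\[
\zeta_ja_j+\alpha'o,\qquad\alpha'=\alpha-\sum_{i\ne j:\ c_i=b_i}\zeta_i\delta_i/\gamma_i .
\]
If $|N(z)|$ is $1$ or $2$, choose $j\notin N(z)$, and choose the $c_i$ so that $\alpha'\ne0$. Then $z$ has $|N(z)|+2$ nonzero coordinates. If $|N(z)|\ge3$, choose $j\in N(z)$. As the $c_i$ vary, $\alpha'$ takes at least three values. For one of them, $\zeta_ja_j+\alpha'o$ is parallel to neither $a_j$ nor $b_j$, and $z$ has at least four nonzero coordinates.

An element $s\in S\cap W$ has at most three nonzero coordinates in each of these bases, since circuits have at most four elements. So $|N(s)|\le1$, that is, $s$ lies in some $P_i$. If $W\ne V$, Lemma~\ref{lem:ear} gives a vector $z$ with at most two nonzero coordinates in each basis. Then $N(z)=\emptyset$, so $z$ is parallel to $o$ and has exactly two nonzero coordinates. Hence the corresponding set $K$ is a pair that extends our family. This contradicts the choice of $k$ and proves \eqref{eq:book}.

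It remains to examine the signs. For distinct $a,b\in S\cap(P_i\setminus\R o)$, write $o=\alpha a+\beta b$. The coefficients are nonzero, and they have the same sign exactly when the line $\R o$ separates $a$ from $b$ in $P_i$. Two such pairs from different planes form a circuit. If one pair is separated and the other is not, this circuit has a part with three elements. Since $k\ge2$, either no pair is separated or all pairs are separated. In the first case, $S$ has form (c) with $e_i=a_i$. In the second case, each set $S\cap(P_i\setminus\R o)$ has exactly two elements. After replacing $o$ by $-o$ if necessary, $o$ has nonnegative coordinates and is a positive combination of each pair. So $S$ has form (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:both}]
The inclusion $R^p_\mu(X)\subseteq Q^p_\mu(X)$ always holds; see \cite{DF2} or the beginning of Section~\ref{s6}. So the property in question is the conjunction of (M) and (Q). By Theorems~\ref{thm:M} and~\ref{thm:Q}, it holds if and only if every circuit in $D$ has three elements. By Lemma~\ref{lem:four}, this means that no component spans a space of dimension three or more.
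\end{proof}

\section{Proofs of Theorem~\ref{thm:Q} and Corollary~\ref{cor:malamud}}\label{s6}

Put $c=\mu(X)$. Since $R=\{c\}-R$,
\[
Q^p_\mu(X)=\{q\in R:p-q\in R\}.
\]
On the other hand, $q\in R^p_\mu(X)$ if and only if $X$ has a partition into three sets with the measures $q$, $p-q$, and $c-p$. Thus $R^p_\mu(X)\subseteq Q^p_\mu(X)$, and (Q) says that any three vectors in $R$ with sum $c$ are the measures of a partition. This is property (P) for $|A|=3$.

The passage from three vectors to countably many rests on the following lemma.

\begin{lemma}\label{lem:hinge}
Let $S$ be a finite set of unit vectors that spans $\R^m$ and contains no circuit $(I,J)$ with $|I|\ge3$. Let $C$ be the convex cone generated by $S$. For every sublinear $g$ and every $\varepsilon>0$, there is a function
\begin{equation}\label{eq:hinge}
G(x)=w_0\cdot x+\sum_{j=1}^n(w_j\cdot x)^+
\end{equation}
such that $G\ge g$ on $C$ and $G\le g+\varepsilon$ on $S$.
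\end{lemma}

\begin{proof}
Choose $b_s\in(g(s),g(s)+\varepsilon)$, $s\in S$, so that $\sum_I\alpha_sb_s\ne\sum_J\alpha_sb_s$ for every circuit in $S$. This excludes only finitely many hyperplanes. The polyhedron
\[
\Pi=\{y\in\R^m:y\cdot s\le b_s\text{ for all }s\in S\}
\]
contains the subdifferential of $g$ at $0$. So its support function $G_0$ is finite and continuous on $C$, with $G_0\ge g$ on $C$ and $G_0(s)\le b_s$ on $S$. We show that $G_0$ has the form \eqref{eq:hinge} on $C$.

By the choice of $b_s$, the constraints active at any point of $\Pi$ have linearly independent normals. Hence the normal fan $\Sigma$ of $\Pi$ consists of simplicial cones generated by elements of $S$. Its union is $C$, and $G_0$ is linear on each of its cones. Let $\mathcal H$ be the set of hyperplanes spanned by the $(m-1)$-dimensional cones of $\Sigma$, and let $n_H$ be a unit normal to $H\in\mathcal H$. Let $U$ be obtained from $\inte C$ by removing the cones of $\Sigma$ of dimension at most $m-3$.

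We claim that, for each $x\in U$, there are numbers $\beta_H(x)\ge0$ such that
\begin{equation}\label{eq:local}
y\mapsto G_0(y)-\sum_{H\in\mathcal H:\ x\in H}\beta_H(x)\,|n_H\cdot y|\quad\text{is linear near }x .
\end{equation}
Let $\tau\in\Sigma$ contain $x$ in its relative interior. Its codimension $d$ is at most two. Let $\pi$ be the orthogonal projection onto $\tau^\perp$. Since $x\in\inte C$, the cones of $\Sigma$ containing $\tau$ project onto a simplicial fan that covers $\tau^\perp$. Near $x$, the function $G_0$ is the sum of a linear function and $\widehat G\circ\pi$, where $\widehat G$ is convex and is linear on each projected cone. For $d\le1$, this gives \eqref{eq:local} at once.

Let $d=2$. The rays of the projected fan are generated by vectors $\pi(s)$ with $s\in S$. No three pairwise independent vectors $\pi(s_1),\pi(s_2),\pi(s_3)$ have a vanishing positive combination. Indeed, otherwise $s_1,s_2,s_3$ and the generators of $\tau$ would have a unique dependence up to a factor, and its support would be a circuit with $s_1,s_2,s_3$ in the same part. It follows that the opposite of a ray of the projected fan cannot pass through the interior of a two-dimensional cone of that fan. So the rays form whole lines, and there are at least two such lines. Three lines would give a vanishing positive combination after a suitable choice of rays. Thus there are exactly two. Take them as the coordinate axes. As $\widehat G$ is linear on each quadrant,
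\[
\widehat G(\xi_1,\xi_2)=\widehat G(\xi_1,0)+\widehat G(0,\xi_2).
\]
By convexity, this is a linear function plus a nonnegative combination of $|\xi_1|$ and $|\xi_2|$. The preimages of the two lines belong to $\mathcal H$, and \eqref{eq:local} follows.

Fix $H\in\mathcal H$ and $x\in U\cap H$. By \eqref{eq:local}, $2\beta_H(x)$ is the jump of the normal derivative of $G_0$ across $H$ at every point of $H$ that is close to $x$ and lies on no other hyperplane of $\mathcal H$. Such points are dense near $x$ in $H$. Hence $\beta_H(x)$ is uniquely determined and locally constant on $U\cap H$. The set $U\cap H$ is connected: it is obtained from a convex open subset of $H$ by removing finitely many closed cones of codimension at least two in $H$. So $\beta_H(x)$ is a constant $\beta_H$ on $U\cap H$. Put $\beta_H=0$ if $U\cap H$ is empty.

The function $G_0(y)-\sum_{H\in\mathcal H}\beta_H|n_H\cdot y|$ is now locally linear on $U$. Since $U$ is connected and dense in $C$, this function is linear on $C$. The identity $|\xi|=2\xi^+-\xi$ gives \eqref{eq:hinge}.
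\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
We have seen that (b) implies (a). For the other implications, we may assume that $D$ spans $\R^m$. Then $R$ has an interior point, so its center $c/2$ is interior. Since $0,c\in R$,
\begin{equation}\label{eq:interior}
\theta c\in\inte R\qquad\text{for }0<\theta<1 .
\end{equation}

(a)$\Rightarrow$(c). Fix $u_1,u_2,u_3\in\R^m$. For $r\in3R$, let $\psi(r)$ be the maximum of $\sum_iu_i\cdot p^i$ over $p^1,p^2,p^3\in R$ with sum $r$. This function is concave. By \eqref{eq:interior}, it has a supergradient $w$ at $c$. Thus $w\cdot c+\sum_i(u_i-w)\cdot p^i\le\psi(c)$ for all $p^1,p^2,p^3\in R$. By (a), every triple with sum $c$ comes from a partition, so $\psi(c)\le\int_X\max_i(u_i\cdot f)\,d\lambda$. Maximizing over each $p^i$ and using \eqref{eq:support}, we get
\[
\int_X\Bigl(w\cdot f+\sum_{i=1}^3(u_i\cdot f-w\cdot f)^+-\max_i(u_i\cdot f)\Bigr)d\lambda\le0 .
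\]
For numbers $\xi_1\ge\xi_2\ge\xi_3$, we have $\eta+\sum_i(\xi_i-\eta)^+\ge\xi_1$, with equality exactly when $\xi_2\le\eta\le\xi_1$. So the integrand vanishes almost everywhere. By continuity,
\begin{equation}\label{eq:median}
\operatorname{median}(u_1\cdot s,u_2\cdot s,u_3\cdot s)\le w\cdot s\le\max_i(u_i\cdot s),\qquad s\in D .
\end{equation}

Suppose that a circuit $(I,J)$ in $D$ has three distinct elements $s_1,s_2,s_3\in I$. Prescribe the values $u_i\cdot(\alpha_{s_j}s_j)$ to be $-2$ for $j=i$ and $1$ for $j\ne i$, and prescribe $u_i\cdot s=0$ on the other elements of $I\cup J$. These values respect \eqref{eq:circuit}, which is the only dependence on $I\cup J$ up to a factor. So such vectors $u_i$ exist. By \eqref{eq:median}, $w\cdot(\alpha_{s_j}s_j)=1$ for $j=1,2,3$, and $w\cdot s=0$ on the other elements. Taking the scalar product of \eqref{eq:circuit} with $w$ gives $3=0$, a contradiction.

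(c)$\Rightarrow$(b). Conditions (i) and (ii) are clearly necessary for a partition. Assume that they hold, and write $p(B)=\sum_{a\in B}p^a$. By Lemma~\ref{lem:test}, it suffices to prove \eqref{eq:test} with $Y=X$. Fix a sublinear function $g$.

First, let $A$ have $k<\infty$ elements. For $0<\theta<1$, put $p^a_\theta=(1-\theta)p^a+\theta c/k$. By (ii) and \eqref{eq:interior}, $p_\theta(B)\in\inte R$ for every nonempty proper subset $B$ of $A$. For $\delta>0$, choose a finite set $S\subseteq D$ that spans $\R^m$ and a measurable map $f_\delta:X\to S$ with $|f_\delta-f|\le\delta$ almost everywhere. Let $R_\delta$ be the range of the measure $f_\delta\,d\lambda$, and put
\[
c_\delta=\int_Xf_\delta\,d\lambda,\qquad r^a=p^a_\theta+(c_\delta-c)/k .
\]
As $\delta\to0$, we have $r^a\to p^a_\theta$, and the support function of $R_\delta$ converges to that of $R$ uniformly on the unit sphere. Hence, for small $\delta$, we have $r(B)\in R_\delta$ for all nonempty proper $B$. The same holds for $r(\emptyset)=0$ and $r(A)=c_\delta$. In particular, each $r^a$ lies in the cone generated by $S$.

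Take $G$ from Lemma~\ref{lem:hinge}, and let $B_j=\{a:w_j\cdot r^a>0\}$. Since $r(B_j)\in R_\delta$,
\begin{align*}
\sum_{a\in A}g(r^a)&\le\sum_{a\in A}G(r^a)=w_0\cdot c_\delta+\sum_{j=1}^nw_j\cdot r(B_j)\\
&\le w_0\cdot c_\delta+\sum_{j=1}^n\int_X(w_j\cdot f_\delta)^+\,d\lambda
=\int_XG(f_\delta)\,d\lambda\le\int_Xg(f_\delta)\,d\lambda+\varepsilon\lambda(X).
\end{align*}
Letting $\varepsilon$, then $\delta$, and then $\theta$ tend to zero, we obtain \eqref{eq:test}.

Now let $A=\{1,2,\ldots\}$. The series $\sum_ap^a$ converges absolutely, because its finite partial sums lie in the bounded set $R$. By the symmetry of $R$, the finite family $p^1,\ldots,p^n,\sum_{a>n}p^a$ satisfies (i) and (ii). So it satisfies \eqref{eq:test}, and it remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:malamud}]
Put $\hat y_j=(1,y_j)$ and $\hat x_a=(1,x_a)$. Let $\mu$ have the density $\hat y_j$ on $[j-1,j)\subseteq X=[0,n)$. The section of $R$ on which the first coordinate equals an integer $k$ is the convex hull of the sums of $k$ of the vectors $\hat y_j$. So $x\prec y$ if and only if the vectors $p^a=\hat x_a$ satisfy (i) and (ii). Also, $x\prec_{\rm ds}y$ if and only if $X$ has a partition with $\mu(Z^a)=\hat x_a$; the entry $\Phi_{aj}$ is the length of $Z^a\cap[j-1,j)$. Circuits in $D$ correspond to minimal affine dependences among distinct terms of $y$. Thus sufficiency follows from Theorem~\ref{thm:Q}.

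For necessity, relabel the terms so that $\sum_{j\le r}t_j\hat y_j=0$ is a minimal dependence with $t_1,t_2,t_3>0$. Then $r\ge4$. Let
\[
N_1=\{1,4,5,\ldots,r\},\qquad N_2=\{2\},\qquad N_3=\{3\},\qquad N_j=\emptyset\ \text{ for }4\le j\le r.
\]
Let $\Phi$ be the average of all $r\times r$ permutation matrices that vanish at the positions $(a,j)$ with $a\in N_j$. Such a matrix places the $1$ of the first column in row $2$ or $3$, and, as $r\ge4$, every allowed position is used by one of them. So $\Phi$ is doubly stochastic, and $\Phi_{aj}=0$ exactly when $a\in N_j$.

Let $B$ be a nonempty proper subset of $\{1,\ldots,r\}$. The number $\sum_{a\in B}\Phi_{aj}$ is $0$ or $1$ only if $N_j$ contains $B$ or its complement. This happens for at most one $j$, since the sets $N_j$ are disjoint and no two of them cover $\{1,\ldots,r\}$. Any $r-1$ of the vectors $\hat y_1,\ldots,\hat y_r$ have the same span as all of them. Therefore $\sum_{a\in B}\sum_j\Phi_{aj}\hat y_j$ lies in the relative interior of $R_\mu([0,r))$.

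Define $\Phi'$ by subtracting $\varepsilon>0$ from the entries $(2,2)$ and $(1,4)$ of $\Phi$ and adding $\varepsilon$ to the entries $(1,2)$ and $(2,4)$. Row and column sums do not change. Put $\hat x_a=\sum_{j\le r}\Phi'_{aj}\hat y_j$ for $a\le r$, and $\hat x_a=\hat y_a$ for $a>r$. For small $\varepsilon$, all partial sums of $\hat x_1,\ldots,\hat x_r$ lie in $R_\mu([0,r))$. Hence $x\prec y$.

Suppose that $[0,r)$ has a partition with the measures $\hat x_1,\ldots,\hat x_r$. Its matrix of lengths has the entries $\Phi'_{aj}+\tau_at_j\ge0$ for some numbers $\tau_a$. Column sums give $\sum_a\tau_a=0$. But the entry $(2,2)$ gives $\tau_2>0$, the entry $(3,3)$ gives $\tau_3\ge0$, and the entries $(a,1)$ give $\tau_a\ge0$ for $a\in N_1$. So there is no such partition. By Lemma~\ref{lem:test}, some sublinear $g$ satisfies $\sum_{a\le r}g(\hat x_a)>\sum_{j\le r}g(\hat y_j)$. Adding the terms with indices greater than $r$ to both sides preserves this inequality. By Lemma~\ref{lem:test} again, $x\prec_{\rm ds}y$ fails.
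\end{proof}

\end{document}
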